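# Model checking for HS: the border between elementary and nonelementary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking (MC) of finite Kripke structures against Halpern and Shoham's interval logic HS, under homogeneity, is known to be decidable and EXPSPACE-hard, and it has been conjectured to be elementary. We refute the conjecture: the problem is TOWER-complete, even on a fixed structure with two states. We also determine exactly which fragments are nonelementary. A fragment is TOWER-complete if it can shorten and extend an interval at each endpoint, and it is in EXPSPACE otherwise. We give the exact complexity of the four maximal elementary fragments. Finally, we show that MC for full HS is EXPSPACE-complete under the computation-tree-based and trace-based semantics. All these results also hold when regular expressions define the labelling of intervals.

**Keywords:** model checking, interval temporal logic, computational complexity.

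## 1. Introduction

The logic HS [HS91] has a modality for each of Allen's relations between intervals, except equality. In MC, the intervals are the finite paths of a Kripke structure. Molinari's thesis [Mol19], which develops the work begun in [MMM+16], gives a nonelementary MC procedure for HS and an EXPSPACE lower bound. It conjectures that the problem is elementary, and possibly EXPSPACE-complete [Mol19, Chapter 9].

We settle this question for full HS and for each of its fragments. The modalities $B,E,\bar B,\bar E$ perform four basic *moves*: shortening an interval on the right or on the left, and extending it on the right or on the left. Four other modalities perform two moves each:

$$\langle D\rangle=\langle B\rangle\langle E\rangle,\quad \langle\bar D\rangle=\langle\bar B\rangle\langle\bar E\rangle,\quad \langle O\rangle=\langle E\rangle\langle\bar B\rangle,\quad \langle\bar O\rangle=\langle B\rangle\langle\bar E\rangle. \tag{1}$$

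We assign no move to $A,\bar A,L,\bar L$. A fragment is *mobile* if its modalities together perform all four moves. Full HS, $D\bar D$ and $O\bar O$ are examples.

**Main Theorem.** *The following statements hold both under homogeneity and with regular expressions.*

1. *Under the state-based semantics, MC for every mobile fragment is TOWER-complete. For full HS this holds on a fixed two-state structure.*
2. *Under the same semantics, MC for every other fragment is in EXPSPACE. Up to derived modalities, there are four maximal such fragments. Of these, $A\bar ABE\bar B$ and $A\bar ABE\bar E$ are EXPSPACE-complete, and $A\bar AB\bar B\bar E$ and $A\bar AE\bar B\bar E$ are $\mathrm{AEXP_{pol}}$-complete.*
3. *Under the computation-tree-based and trace-based semantics, MC for full HS is EXPSPACE-complete.*

| MC under homogeneity | [Mol19] | This paper |
|---|---|---|
| HS, state-based | EXPSPACE-hard, in TOWER | TOWER-complete |
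| $A\bar ABE\bar B$, $A\bar ABE\bar E$ | EXPSPACE-hard, in TOWER | EXPSPACE-complete |
| $A\bar AB\bar B\bar E$, $A\bar AE\bar B\bar E$ | PSPACE-hard, in $\mathrm{AEXP_{pol}}$ | $\mathrm{AEXP_{pol}}$-complete |
| HS, other two semantics | EXPSPACE-hard, decidable | EXPSPACE-complete |

**Related work.** The closest result is due to Della Monica, Montanari, Puppis and Sala [DMPS23], who proved that finite satisfiability for $BE$ under homogeneity is EXPSPACE-complete. Section 4 extends this bound to all modalities and to regular expressions, by an automaton construction in place of their normal form. Like theirs, our argument exploits the fact that overlapping intervals can behave in only a few different ways. The complexity of satisfiability and MC for full HS is also raised in [BMPS22].

Bozzelli, Montanari and Peron [BMP21] proved nonelementary lower bounds for the certificates used by a descriptor-based algorithm. These bounds concern that algorithm and do not imply hardness of the problem. With regular expressions, the $\mathrm{AEXP_{pol}}$-completeness in item 2 is already in [Mol19]. Our contribution there is hardness under homogeneity.

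**Organization of the paper.**

- Section 2 fixes notation and recalls the known bounds that we use.
- Section 3 proves item 1.
- Section 4 proves item 3 and the EXPSPACE-completeness results of item 2. It also settles satisfiability.
- Section 5 completes the proof of item 2.

## 2. Preliminaries

A finite Kripke structure $\mathcal K=(\mathcal{AP},S,R,\mu,s_0)$ has a left-total edge relation $R$, a labelling $\mu:S\to2^{\mathcal{AP}}$ and an initial state $s_0$. A *trace* is a non-empty finite path. It is *initial* if it begins in $s_0$.

Under *homogeneity*, a letter holds on a trace if it labels all its states. With *regular expressions*, an atomic formula is a regular expression over propositional formulas, and it holds on the traces whose label sequence it matches. Homogeneity is the special case $p\cdot p^*$.

In the default, *state-based*, semantics, $\rho\models\langle X\rangle\varphi$ means that $\varphi$ holds on:

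- a proper prefix ($X=B$) or a proper suffix ($X=E$) of $\rho$;
- a trace having $\rho$ as a proper prefix ($X=\bar B$) or a proper suffix ($X=\bar E$);
- a trace beginning in the last state of $\rho$ ($X=A$) or ending in its first state ($X=\bar A$).

As in [Mol19], the other modalities are given by (1), $\langle L\rangle=\langle A\rangle\langle A\rangle$ and $\langle\bar L\rangle=\langle\bar A\rangle\langle\bar A\rangle$. We write $[X]$ for $\neg\langle X\rangle\neg$. MC asks whether $\mathcal K\models\varphi$, that is, whether all initial traces satisfy $\varphi$.

The *computation-tree-based* semantics applies these definitions to the unwinding of $\mathcal K$ from $s_0$. The *trace-based* semantics interprets all modalities over the intervals of one infinite initial path. It requires $\varphi$ to hold on every initial interval of every such path.

TOWER consists of the problems solvable in time bounded by a tower of exponentials of elementary height. Hardness for it refers to elementary reductions [Sch16]. $\mathrm{AEXP_{pol}}\subseteq\mathrm{EXPSPACE}$ is alternating exponential time with polynomially many alternations.

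**Proposition 2.1** ([Mol19, Sections 7.2, 2.4 and 7.3]). *Under the state-based semantics:*

1. *MC for HS with regular expressions is in TOWER.*
2. *MC for $BE$ under homogeneity is EXPSPACE-hard.*
3. *MC for $A\bar AB\bar B\bar E$ and for $A\bar AE\bar B\bar E$ with regular expressions is in $\mathrm{AEXP_{pol}}$.*

Since $BE$ inspects only subtraces, item 2 holds under all three semantics.

The structures built in Sections 3.2 and 5 have one letter $p_t$ for each state $t$, which labels all states except $t$. For $T\subseteq S$, put

$$\mathit{has}(T)=\bigvee_{t\in T}\neg p_t,\qquad \mathit{only}(T)=\neg\mathit{has}(S\setminus T).$$

Under homogeneity, these formulas say that a trace visits $T$ and that it stays in $T$.

## 3. TOWER-hardness of MC for mobile fragments

Fix a mobile fragment $\mathcal F$. For each move $Y\in\{B,E,\bar B,\bar E\}$, choose a modality $X_Y$ of $\mathcal F$ that performs it.

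We encode numbers by nested sorted lists, in the spirit of Stockmeyer's counters [Sto74]. The main difficulty is to test whether a number $v$ occurs in a list. An existential extension forgets where the original trace began, so we cannot simply mark an item. We use sortedness instead. A suffix of a list begins with the item $v$ exactly when it is maximal, under left extension, among the suffixes of sorted lists with all items at least $v$.

### 3.1 The source problem

Let $N_0=1$ and $N_{k+1}=2^{N_k}$. A *typed sentence* is a first-order sentence whose variables have levels, written in unary. A variable of level $k$ ranges over $[0,N_k)$. The atoms are $x\in y$, where the level of $y$ is one more than that of $x$. Such an atom means that bit $x$ of $y$ is 1. This is the classical theory of finite typed sets, whose complexity is studied in [Vor04].

The order is empty at level 0. At a positive level it is definable from the order one level below:

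$$x<y\iff\exists z\,\big(z\notin x\wedge z\in y\wedge\neg\exists z'\,(z<z'\wedge z'\in x\wedge z'\notin y)\big). \tag{2}$$

**Proposition 3.1.** *Truth of typed sentences is TOWER-hard.*

*Proof.* We recall the standard argument. Non-emptiness of star-free expressions is TOWER-hard [Sto74, Sch16]. An expression $e$ has a deterministic automaton with fewer than $N_k$ states, for some $k=O(|e|)$. So if $e$ matches any word, it matches one of length less than $N_k$.

Variables of level $k+1$ range over all subsets of $[0,N_k)$, so they can describe the domain and the letters of such a word. With the order defined by (2), the usual first-order translation of $e$ says that this word matches $e$. The reduction is elementary. ∎

### 3.2 The Kripke structure

Let $\Phi$ be a typed sentence with maximum level $h$. Put $n=|\Phi|+2h+1$ and $m=|\Phi|+7h+3$.

A *name* is a triple $\alpha=(r,k,w)$ with $0\le r\le n$, $0\le k\le h$, and $w$ a word over $\{0,1,2,*\}$ of length at most $k$. Its *rank* is $r$ and its *level* is $k-|w|$. It is a *root* if $w$ is empty. A name $\alpha$ of positive level has four *children* $\alpha0,\alpha1,\alpha2,\alpha*$, obtained by extending $w$. Below, $c$ ranges over $\{0,1,2\}$, with addition modulo 3.

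Each name $\alpha$ has two *brackets*, which are chains of fresh states:

$$\mathsf{op}_\alpha=\mathsf{op}_\alpha^{-m}\cdots\mathsf{op}_\alpha^{m},\qquad \mathsf{cl}_\alpha=\mathsf{cl}_\alpha^{-m}\cdots\mathsf{cl}_\alpha^{m}.$$

The length of the brackets will absorb the unwanted movements caused by modalities that perform two moves. A *link* is an edge from the last state of one bracket to the first state of another. The links are:

- $\mathsf{op}_\alpha\to\mathsf{cl}_\alpha$;
- $\mathsf{op}_\alpha\to\mathsf{op}_{\alpha c}$, $\ \mathsf{cl}_{\alpha c}\to\mathsf{op}_{\alpha(c+1)}$ and $\mathsf{cl}_{\alpha c}\to\mathsf{cl}_\alpha$;
- $\mathsf{cl}_{\alpha*}\to\mathsf{op}_{\alpha c}$;
- $\mathsf{cl}_\alpha\to\mathsf{op}_z$, for every root $z$ of rank $\mathrm{rank}(\alpha)+1$.

For left-totality, closing brackets of rank $n$ are also linked to a looping sink, regarded as a bracket of rank $n+1$. The *exits* of a bracket are the targets of its links. The initial state is $\mathsf{op}_\omega^0$, where $\omega$ is the root of rank 0 and level 0. This defines $\mathcal K_\Phi$.

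Let $S_\alpha$ be the set of states in the brackets of $\alpha$ and of its descendants. Inspection of the links gives:

- **(S1)** Ranks never decrease along a trace, and no link enters $\mathsf{op}_{\alpha*}$.
- **(S2)** $S_\alpha$ can be entered only at $\mathsf{op}_\alpha^{-m}$, which has no predecessor in $S_\alpha$.
- **(S3)** Every edge from $\mathsf{cl}_\alpha^m$ leaves $S_\alpha$. Every other edge leaving $S_\alpha$ increases the rank.

An *$\alpha$-block* is a trace within $S_\alpha$ from $\mathsf{op}_\alpha^{-m}$ to $\mathsf{cl}_\alpha^m$. By (S1)–(S3), it decomposes uniquely as $\mathsf{op}_\alpha b_1\cdots b_t\,\mathsf{cl}_\alpha$, with $t\ge0$. Its *items* $b_1,b_2,\dots$ are blocks with names $\alpha c,\alpha(c+1),\dots$, for some $c$.

The block is *valid* if its items are valid and have strictly increasing values. Its *value* is then $\sum_i2^{\mathrm{val}(b_i)}$. For every name of level $k$, the values of its valid blocks are exactly the numbers in $[0,N_k)$.

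A *marked $\alpha$-list* is a trace $b_*b_1\cdots b_t\,\mathsf{cl}_\alpha$, where $t\ge1$, $b_*$ is an $\alpha*$-block, and the $b_i$ are as above. It is *valid* if all these blocks are valid and

$$\mathrm{val}(b_*)\le\mathrm{val}(b_1)<\dots<\mathrm{val}(b_t).$$

**Definition 3.2.** A trace $\rho$:

- *starts at* $\lambda$, with *left offset* $j$, if $\rho=\mathsf{op}_\lambda^j\cdots\mathsf{op}_\lambda^m\,\sigma$ and $\sigma$ has no state of $\mathsf{op}_\lambda$;
- *ends at* $\beta$, with *right offset* $j$, if $\rho=\sigma\,\mathsf{cl}_\beta^{-m}\cdots\mathsf{cl}_\beta^j$ and $\sigma$ has no state of $\mathsf{cl}_\beta$ or of its exits;
- is *framed* if it starts at some name and ends at some name.

The *completion* $\hat\rho$ of a framed trace is obtained by completing its two end brackets. A framed trace *displays* $\alpha$ if the states of $S_\alpha$ in $\hat\rho$ form a single subtrace, which is an $\alpha$-block.

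### 3.3 Four derived operators

Put

$$\mathit{start}_{\lambda,j}=\mathit{has}(\mathsf{op}_\lambda^j)\wedge\neg\mathit{has}(\mathsf{op}_\lambda^{j-1}),\qquad \mathit{end}_{\beta,j}=\mathit{has}(\mathsf{cl}_\beta^j)\wedge\neg\mathit{has}(\mathsf{cl}_\beta^{j+1}).$$

Since brackets are chains, the first formula forces $\mathsf{op}_\lambda^j$ to be the first state and to occur nowhere else. The second does the same for $\mathsf{cl}_\beta^j$ and the last state.

Let $d_L(X),d_R(X)\in\{-1,0,1\}$ be the directions in which $X$ moves the left and right endpoints. For example, $d_L(D)=1$ and $d_R(D)=-1$. With $j$ ranging over $|j|\le m-2$, define

$$\begin{aligned}
\mathsf{Drop}^\beta\varphi&=\bigvee_j\big(\mathit{end}_{\beta,j}\wedge\langle X_E\rangle(\mathit{end}_{\beta,j+d_R(X_E)}\wedge\varphi)\big),\\
\mathsf{Pre}^\beta\varphi&=\bigvee_j\big(\mathit{end}_{\beta,j}\wedge\langle X_{\bar E}\rangle(\mathit{end}_{\beta,j+d_R(X_{\bar E})}\wedge\varphi)\big),\\
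\mathsf{New}^\beta z.\varphi&=\bigvee_{\lambda,j}\big(\mathit{start}_{\lambda,j}\wedge\langle X_{\bar B}\rangle(\mathit{start}_{\lambda,j+d_L(X_{\bar B})}\wedge\mathit{end}_{z,0}\wedge\neg\mathit{has}(T)\wedge\varphi)\big).
\end{aligned}$$

In the last line, $z$ is a root of rank $\mathrm{rank}(\beta)+1$, and $T$ consists of the states of the exits of $\mathsf{cl}_\beta$ other than $\mathsf{op}_z$.

Next, let $\gamma,\gamma'$ be either equal or siblings with a link $\mathsf{cl}_\gamma\to\mathsf{op}_{\gamma'}$. Put

$$\mathit{seg}=\mathit{start}_{\gamma,1}\wedge\mathit{end}_{\gamma',0}\wedge\mathit{only}(S_\gamma\cup S_{\gamma'}).$$

There is no link $\mathsf{cl}_{\gamma'}\to\mathsf{op}_\gamma$. By (S2) and (S3), the traces satisfying $\mathit{seg}$ are therefore the framed traces with offsets 1 and 0 whose completion is a $\gamma$-block, followed by a $\gamma'$-block if $\gamma\ne\gamma'$. Define

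$$\mathsf{Cut}^\beta_{\gamma,\gamma'}\varphi=\begin{cases}\langle D\rangle(\mathit{seg}\wedge\varphi)&\text{if }D\in\mathcal F,\\ \mathsf{Drop}^\beta\big(\langle X_B\rangle\mathit{only}(\mathsf{op}_\gamma)\wedge\langle X_B\rangle(\mathit{seg}\wedge\varphi)\big)&\text{otherwise.}\end{cases}$$

**Lemma 3.3.** *Let $\rho$ end at $\beta$, and let the offsets involved have absolute value at most $m-2$. Write $\rho^X$ for $\rho$ with its right offset changed by $d_R(X)$.*

1. *Suppose that every trace satisfying $\varphi$ has a state outside $\mathsf{cl}_\beta$. Then $\rho\models\mathsf{Drop}^\beta\varphi$ iff some proper suffix of $\rho^{X_E}$ satisfies $\varphi$.*
2. *Suppose that the first state of $\rho$ has smaller rank than $\beta$. Then $\rho\models\mathsf{Pre}^\beta\varphi$ iff some proper left extension of $\rho^{X_{\bar E}}$ satisfies $\varphi$. All these extensions end at $\beta$.*
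3. *Suppose that $\rho$ is framed, with left offset $j$. Then $\rho\models\mathsf{New}^\beta z.\varphi$ iff, for some $z$-block $b$, $\varphi$ holds on the trace with completion $\hat\rho b$ and offsets $j+d_L(X_{\bar B})$ and $0$. This trace is framed and ends at $z$.*
4. *Suppose that $\beta\ne\gamma'$ and that the first state of $\rho$ is not $\mathsf{op}_\gamma^j$ for any $j\ge1$. Then $\rho\models\mathsf{Cut}^\beta_{\gamma,\gamma'}\varphi$ iff some subtrace of $\rho$ satisfies $\mathit{seg}\wedge\varphi$.*

*Proof.* (1, 2) Only the disjunct indexed by the right offset of $\rho$ can hold. If the modality moves the right endpoint, the inner $\mathit{end}$ test forces it to move by exactly one state. This gives the forward implications.

Conversely, each trace described in the statement is reachable by the modality and passes the test. For item 2, note that by (S1) the added states have smaller rank than $\mathsf{cl}_\beta$ and its exits.

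(3) In the same way, the $\mathit{start}$ tests fix the new left endpoint. The right extension must complete $\mathsf{cl}_\beta$ and take an exit, which can only be $\mathsf{op}_z$. It ends in $\mathsf{cl}_z^0$, so its rank does not increase again. Since $z$ is a root, it stays in $S_z$, and its completion is a $z$-block.

Conversely, any $z$-block can be appended. The resulting trace avoids $T$, because $\rho$ ends at $\beta$ and $T\cap S_z=\emptyset$. The remaining claims hold because $z$ has greater rank than all states of $\rho$.

(4) By the hypotheses, a subtrace $\tau$ satisfying $\mathit{seg}$ touches neither endpoint of $\rho$. This proves the claim if $D\in\mathcal F$.

Otherwise $X_E\in\{E,O\}$ and $X_B\in\{B,\bar O\}$. By item 1, $\mathsf{Drop}^\beta$ selects a proper suffix $\rho'$ of $\rho^{X_E}$. The first conjunct forces $\rho'$ to begin with some $\mathsf{op}_\gamma^j$. Every proper prefix of $\rho'$ is a subtrace of $\rho$, which gives the forward implication for $X_B=B$.

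For $X_B=\bar O$, the selected trace is $\tau=x\pi$, where $\pi$ is a proper prefix of $\rho'$. States of $\mathsf{op}_\gamma$ occur in $\tau$ only at its beginning, so $x=\mathsf{op}_\gamma^1\cdots\mathsf{op}_\gamma^{j-1}$. By the hypothesis on the first state of $\rho$, these same states precede $\pi$ in $\rho$. Thus $\tau$ is a subtrace of $\rho$.

For the converse, let $\rho'$ begin at the first state of $\tau$ if $X_B=B$, and at its second state if $X_B=\bar O$. ∎

From now on, a formula of modal depth $d$ is evaluated only on traces whose offsets have absolute value at most $m-2-d$. This condition is preserved during evaluation, since each operator changes an offset by at most 1 or resets it to 0 or 1. The left endpoint produced by $\mathsf{Drop}$ or $\mathsf{Pre}$ is arbitrary, but its offset will always be reset before it is needed. We no longer mention these harmless shifts.

### 3.4 Validity, membership and order

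We use the abbreviations

$$\exists^\beta z.\varphi=\mathsf{New}^\beta z.(\mathit{Val}^z(z)\wedge\varphi),\qquad \mathit{Eq}^\beta(\alpha,\alpha')=\neg\mathit{Less}^\beta(\alpha,\alpha')\wedge\neg\mathit{Less}^\beta(\alpha',\alpha).$$

At level 0, let $\mathit{Val}^\beta(\alpha)=\top$ and $\mathit{Less}^\beta(\alpha,\alpha')=\bot$. Now let $\alpha,\alpha'$ have level $k>0$. With $\gamma$ ranging over the children of $\alpha$, put

$$\begin{aligned}
\mathit{Val}^\beta(\alpha)={}&\bigwedge_\gamma\neg\mathsf{Cut}^\beta_{\gamma,\gamma}\neg\mathit{Val}^\gamma(\gamma)\\
&\wedge\bigwedge_c\neg\mathsf{Cut}^\beta_{\alpha c,\alpha(c+1)}\neg\mathit{Less}^{\alpha(c+1)}(\alpha c,\alpha(c+1))\\
&\wedge\bigwedge_c\neg\mathsf{Cut}^\beta_{\alpha*,\alpha c}\mathit{Less}^{\alpha c}(\alpha c,\alpha*).
\end{aligned}$$

For a root $z$ of level $k-1$, put

$$\begin{aligned}
\mathit{in}(\alpha)&=\mathit{has}(\mathsf{cl}_\alpha^{-m})\wedge\neg\mathit{has}(\mathsf{op}_\alpha)\wedge\neg\mathit{has}(S_{\alpha*}),\\
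\mathit{Ge}(z,\alpha)&=\mathit{in}(\alpha)\wedge\mathsf{Pre}^z\big(\mathit{start}_{\alpha*,0}\wedge\neg\mathit{has}(\mathsf{op}_\alpha)\wedge\mathit{Val}^z(\alpha)\wedge\mathit{Eq}^z(\alpha*,z)\big),\\
\mathit{Mem}(z,\alpha)&=\mathsf{Drop}^z\big(\mathit{Ge}(z,\alpha)\wedge\neg\mathsf{Pre}^z\mathit{Ge}(z,\alpha)\big).
\end{aligned}$$

Finally, let $z,z'$ be the roots of level $k-1$ with ranks $\mathrm{rank}(\beta)+1$ and $\mathrm{rank}(\beta)+2$. Put

$$\begin{aligned}
\mathit{Less}^\beta(\alpha,\alpha')=\exists^\beta z.\Big(&\neg\mathit{Mem}(z,\alpha)\wedge\mathit{Mem}(z,\alpha')\\
&\wedge\neg\exists^z z'.\big(\mathit{Less}^{z'}(z,z')\wedge\mathit{Mem}(z',\alpha)\wedge\neg\mathit{Mem}(z',\alpha')\big)\Big).
\end{aligned}$$

At each level the formulas are defined in the order $\mathit{Val}$, $\mathit{Mem}$, $\mathit{Less}$, so the recursion is well founded.

**Lemma 3.4.** *Let $\rho$ be framed and end at $\beta$.*

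1. *Suppose that $\rho$ displays $\alpha$. Alternatively, suppose that $\rho$ starts at $\alpha*$ with offset 0 and that the states of $S_\alpha$ in $\hat\rho$ form one marked $\alpha$-list. Then $\rho\models\mathit{Val}^\beta(\alpha)$ iff the block or list is valid.*
2. *Suppose that $\beta=z$, that $\mathrm{rank}(\alpha)<\mathrm{rank}(z)$, and that $\rho$ displays valid blocks for $z$ and $\alpha$, with values $v$ and $a$. Then $\rho\models\mathit{Mem}(z,\alpha)$ iff $v\in a$.*
3. *Suppose that $\rho$ displays valid blocks for $\alpha$ and $\alpha'$, with values $a$ and $a'$. Then $\rho\models\mathit{Less}^\beta(\alpha,\alpha')$ iff $a<a'$.*

*Proof.* We argue by induction along the order of the definitions. Level 0 is immediate.

(1) The hypotheses of Lemma 3.3(4) hold for all the cuts. They select exactly the individual items and the pairs of adjacent items, including the marked item if there is one. By induction, the first conjunction says that all items are valid. Given this, the other two express the required inequalities.

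(2) Let $\tau$ be the suffix of $\rho$ beginning with $\mathsf{cl}_\alpha$. Call a trace $b_1\cdots b_t$, with $t\ge1$, a *$v$-list* if the $b_i$ are valid blocks with names $\alpha c,\alpha(c+1),\dots$ and

$$v\le\mathrm{val}(b_1)<\dots<\mathrm{val}(b_t).$$

We claim that, for every trace $u\tau$, where $u$ may be empty,

$$u\tau\models\mathit{Ge}(z,\alpha)\iff u\text{ is a suffix of a }v\text{-list}. \tag{3}$$

Suppose that the left side holds, and let $xu\tau$ be the extension selected by $\mathsf{Pre}^z$. It avoids $\mathsf{op}_\alpha$. By (S2) and (S3), $xu$ therefore stays in $S_\alpha$ and avoids $\mathsf{cl}_\alpha$. Since $xu$ begins in $\mathsf{op}_{\alpha*}^0$, completing its first bracket turns $xu\,\mathsf{cl}_\alpha$ into a marked list $b_*b_1\cdots b_t\,\mathsf{cl}_\alpha$.

The rest of $\tau$ avoids $S_\alpha$, so $xu\tau$ is framed and displays $\alpha*$ and $z$. By item 1, the marked list is valid. By item 3 at the lower level, $\mathrm{val}(b_*)=v$. Hence $b_1\cdots b_t$ is a $v$-list. As $u$ avoids $S_{\alpha*}$, it is a suffix of this list.

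Conversely, if $u$ is a suffix of a $v$-list, then $u\tau\models\mathit{in}(\alpha)$. Complete $u$ to that list and prepend a valid $\alpha*$-block of value $v$, trimmed to offset 0. This is a witness for $\mathsf{Pre}^z$, and (3) follows.

By (3), $u\tau$ satisfies $\mathit{Ge}(z,\alpha)\wedge\neg\mathsf{Pre}^z\mathit{Ge}(z,\alpha)$ iff $u$ is a suffix of some $v$-list and a proper suffix of none. This holds exactly when $u$ is a $v$-list whose first item has value $v$. Indeed, if the first value exceeds $v$, we can prepend a block of value $v$ with the preceding name. If it equals $v$, strict monotonicity forbids any earlier item.

The suffixes of $\rho$ satisfying $\mathit{in}(\alpha)$ are the traces $u\tau$ in which $u$ is a suffix of the item sequence of the displayed $\alpha$-block. All of them are proper suffixes. Thus $\mathit{Mem}(z,\alpha)$ holds iff some item has value $v$, that is, iff $v\in a$.

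(3) By Lemma 3.3(3) and item 1, each quantifier appends an arbitrary valid block of level $k-1$ and preserves all displayed blocks. By item 2 and induction, the formula expresses (2). ∎

### 3.5 Conclusion of the reduction

**Theorem 3.5.** *MC for every mobile fragment is TOWER-complete.*

*Proof.* Membership follows from Proposition 2.1(1). For hardness, we translate $\Phi$ from the outside in, keeping a current root $\beta$, initially $\omega$.

- Boolean connectives are preserved.
- A quantifier $\exists x$ becomes $\exists^\beta z_x$, where $z_x$ is the root of the next rank with the level of $x$. In its scope, $z_x$ is the current root.
- An atom $x\in y$ becomes $\exists^\beta z.(\mathit{Eq}^z(z_x,z)\wedge\mathit{Mem}(z,z_y))$, where $z$ has the level of $x$.

Call the result $\Phi^*$. The definitions show by induction that a formula $\mathit{Val}$, $\mathit{Mem}$ or $\mathit{Less}$ of level $k$ has modal depth at most $7k$ and uses at most $2k$ further ranks. So $\Phi^*$ uses ranks at most $n$ and has modal depth at most $m-2$. The condition on offsets is therefore met.

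Exactly one initial trace satisfies $\mathit{end}_{\omega,0}$. It is framed and has both offsets 0. By Lemmas 3.3 and 3.4,

$$\Phi\text{ is true}\iff\mathcal K_\Phi\models\mathit{end}_{\omega,0}\to\Phi^*.$$

The structure has $2^{O(|\Phi|)}$ states. Each layer of the construction multiplies the length of the formula by at most a polynomial in this number, and there are $O(|\Phi|)$ layers. The reduction thus runs in exponential time, and Proposition 3.1 applies. ∎

Let $\mathcal K_2$ be the structure with states $s_0,s_1$, labelled by $\{p\}$ and $\{q\}$, and all four edges. It is the running example of [Mol19].

**Corollary 3.6.** *MC for $BE\bar B\bar E$ over the fixed structure $\mathcal K_2$ is TOWER-complete.*

*Proof.* Take an instance $(\mathcal K,\varphi)$ for this fragment under homogeneity, with states $t_1,\dots,t_M$. Encode $t_i$ by $\kappa(t_i)=s_0s_1^is_0$, and traces by concatenation. For any fixed word, $BE$ can say that it is a prefix, a suffix or a subtrace of the current trace.

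Let $\mathit{code}$ say that the trace begins and ends with code words and has no forbidden subtrace. A subtrace $\kappa(t)y$ is forbidden if $1\le|y|\le M+2$ and $y$ is prefix-incomparable with $\kappa(t')$ for every successor $t'$ of $t$.

Encodings of traces satisfy $\mathit{code}$, since code words occur in them only at aligned positions. Conversely, a trace satisfying $\mathit{code}$ can be parsed from the left as an encoding followed by a proper prefix of a code word. That prefix is empty, since otherwise the trace would end in $s_1$ or $s_0s_0$.

Obtain $\varphi'$ from $\varphi$ by relativizing each modality to $\mathit{code}$, and replacing each letter $r$ by the statement that no $\kappa(t)$ with $r\notin\mu(t)$ occurs. The code is prefix-free and suffix-free, so induction gives $\rho\models\varphi$ iff $\kappa(\rho)\models\varphi'$. Finally, require $\varphi'$ on all traces that satisfy $\mathit{code}$ and begin with the code of the initial state. This reduction is elementary. ∎

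## 4. An EXPSPACE MC algorithm

We now allow regular expressions and treat three settings together:

- **(st)** $A\bar ABE\bar B$ under the state-based semantics;
- **(ct)** HS under the computation-tree-based semantics;
- **(lin)** HS under the trace-based semantics.

The algorithm reads a path from left to right and assigns a colour to every possible left endpoint. The key fact is that a modality at most doubles the number of colours.

**Definition 4.1.** A *tracker* has a finite set of control states, one of them initial, and a finite set $C$ of *colours*. Each control state $q$ has a set $F(q)\subseteq C$ of *selected* colours. A transition reads a state of $\mathcal K$, changes the control state, and outputs a map $f:C\to C$ and a colour $c$.

Consider a run on a path $t_0t_1\cdots$ whose transition on $t_j$ reaches $q_j$ and outputs $f_j,c_j$. Put

$$\mathrm{col}(j,j)=c_j,\qquad \mathrm{col}(i,j)=f_j(\mathrm{col}(i,j-1))\quad(i<j).$$

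The run *selects* the interval $[i,j]$ if $\mathrm{col}(i,j)\in F(q_j)$.

Control states remember the last state read, and transitions follow the edges of $\mathcal K$. In (st), trackers have exactly one run on every trace. In (ct), they have exactly one run on every initial trace. In (lin), they may be nondeterministic and have several Büchi conditions, and every infinite path must have an accepting run.

A tracker is *correct for* $\psi$ if each run (each accepting run in (lin)) selects exactly the intervals satisfying $\psi$.

**Lemma 4.2.** *In each setting, every formula $\psi$ has a correct tracker with $2^{O(|\psi|)}$ colours. Its control states can be stored, and its transitions, selected colours and acceptance conditions can be tested, in space polynomial in $|\mathcal K|+2^{|\psi|}$.*

*Proof.* Expand $L,D,O$ and their inverses, at linear cost, and proceed by induction. In each modal case, $C,F,f_j,c_j$ and $\mathrm{col}$ refer to the tracker for the argument $\theta$, which the new tracker simulates.

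*Atoms and Boolean connectives.* For a regular expression, take an equivalent nondeterministic automaton with linearly many states. Colours are sets of its states. The map $f_j$ is the subset transition on $\mu(t_j)$, and $c_j$ is the image of the initial set. A colour is selected if it contains a final state. For negation, complement each $F(q)$. For disjunction, take the product.

*The case $\langle B\rangle\theta$.* Add to each colour a bit recording whether a proper prefix was selected. The bit is initially 0, and the update is

$$(c,b)\mapsto\big(f_j(c),\ b\vee[c\in F(q_{j-1})]\big).$$

Select the colours whose bit is 1.

*The case $\langle E\rangle\theta$.* We use a form of latest appearance record [GH82]. Let $\mathrm{red}$ delete repetitions from a list, keeping first occurrences. Store in the control the list

$$\ell_j=\mathrm{red}\big(\mathrm{col}(j,j),\mathrm{col}(j-1,j),\dots,\mathrm{col}(0,j)\big).$$

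It is updated by $\ell_j=\mathrm{red}(c_j,f_j(\ell_{j-1}))$, starting from the empty list. The set $U(i,j)=\{\mathrm{col}(i',j):i<i'\le j\}$ consists of the first $|U(i,j)|$ entries of $\ell_j$. We can therefore represent it by the number $|U(i,j)|$, which is the new colour of $[i,j]$. The equations

$$U(j,j)=\emptyset,\qquad U(i,j)=\{c_j\}\cup f_j(U(i,j-1))$$

determine its updates. Select a number if the corresponding initial segment meets $F(q_j)$. Only $|C|+1$ colours are needed.

*The case $\langle\bar E\rangle\theta$, in (ct) and (lin).* Use the list in the opposite order, updated by $\ell_j=\mathrm{red}(f_j(\ell_{j-1}),c_j)$. The set $U(i,j)=\{\mathrm{col}(i',j):i'<i\}$ is again an initial segment. Now $U(j,j)$ is the set of entries of $f_j(\ell_{j-1})$, and $U(i,j)=f_j(U(i,j-1))$ for $i<j$. Proceed as in the previous case.

*The case $\langle\bar B\rangle\theta$, in (st) and (ct).* Keep the transitions and colours. Select $c$ at $q$ if some non-empty sequence of transitions from $q$ takes $c$ to a selected colour. This is correct because these sequences correspond exactly to the right extensions of the trace read so far.

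*The case $\langle\bar B\rangle\theta$, in (lin).* We guess the set $G_j$ of colours that will be selected strictly later, and verify the guess by the breakpoint method [MH84]. Add $G_j,H_j\subseteq C$ to the control, with $H_0=\emptyset$, and require

$$G_j=f_{j+1}^{-1}\big(F(q_{j+1})\cup G_{j+1}\big),\qquad H_{j+1}=\begin{cases}G_{j+1}&\text{if }H_j=\emptyset,\\ f_{j+1}(H_j)\setminus F(q_{j+1})&\text{otherwise.}\end{cases}$$

Add the Büchi condition that $H_j$ is empty infinitely often, and select $G_j$.

The correct guess gives an accepting run, since every member of the finite set $H_j$ is eventually discharged. Conversely, the first equation forces $G_j$ to contain every colour that is selected later. If it contained another colour, the images of that colour would stay in the $G$-sets without being selected. One would enter an $H$-set at the next reset, after which the $H$-sets would never be empty.

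*The case $\langle A\rangle\theta$.* Apply the construction for $\langle\bar B\rangle\theta$, but also select the colours in $F(q)$. This gives a tracker for $\theta\vee\langle\bar B\rangle\theta$ with no additional colours. Store $c_j$ in the control. Then select all colours if $c_j$ is selected in that tracker, and none otherwise.

*The case $\langle\bar A\rangle\theta$.* Use two colours, true and false, with identity updates. In (ct) and (lin), maintain $\ell_j$, and give $[j,j]$ the colour true iff $\ell_j$ meets $F(q_j)$. In (st), give it the colour true iff some trace ending in $t_j$ satisfies $\theta$. This is a reachability question on pairs consisting of a control state and a colour of the tracker for $\theta$.

*Space.* The numbers of colours multiply at disjunctions and at most double at modalities, so there are $2^{O(|\psi|)}$ colours. Each subformula adds to the control at most a state of $\mathcal K$ and a bounded number of lists or sets of distinct colours. Control states and transitions therefore have descriptions of the claimed size.

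We do not construct the tracker explicitly. Each test calls tests for subformulas, possibly inside a reachability search. By Savitch's theorem, such a search takes space polynomial in the size of these descriptions. The recursion depth is $O(|\psi|)$, which gives the bound. ∎

**Theorem 4.3.** *MC is EXPSPACE-complete for HS under the computation-tree-based and trace-based semantics. It is also EXPSPACE-complete for $A\bar ABE\bar B$ and $A\bar ABE\bar E$ under the state-based semantics.*

*Proof.* Hardness follows from Proposition 2.1(2). For membership, run the tracker for $\varphi$ from $s_0$, keep $\mathrm{col}(0,j)$, and search for a position at which $[0,j]$ is not selected. In (st) and (ct), this is a reachability problem. In (lin), it is a generalized Büchi non-emptiness problem. By Lemma 4.2, both can be solved in exponential space.

For $A\bar ABE\bar E$, reverse the edges of $\mathcal K$ and exchange $A$ with $\bar A$, $B$ with $E$, and $\bar B$ with $\bar E$. Then search, in setting (st), for a violating trace that ends in $s_0$. The construction for (st) does not use left-totality. ∎

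**Corollary 4.4.** *Satisfiability for full HS under homogeneity is EXPSPACE-complete, both over finite linear orders and over $\mathbb N$.*

*Proof.* Take the complete structure on $2^{\mathcal{AP}}$, where $\mathcal{AP}$ is the set of letters of the formula. Search in setting (lin) for an accepting run that selects some interval. For finite orders, replace the Büchi conditions by the requirement that all $G$-sets are empty at the last position. They are then correct by backward induction. Lemma 4.2 gives exponential space. Hardness holds already for $BE$ (see [DMPS23]), for which the two satisfiability problems coincide. ∎

## 5. $\mathrm{AEXP_{pol}}$-hardness of MC for $AB\bar E$ and $\bar AE\bar B$

Consider sentences $Q_1g_1\cdots Q_Ng_N\,\theta$, where $g_i$ ranges over the Boolean functions of arity $a_i$. Functions of positive arity are quantified before those of arity 0, which we call variables. The formula $\theta$ is a Boolean combination of variables and of functions applied to variables. Truth of such sentences is $\mathrm{AEXP_{pol}}$-complete under polynomial-time reductions ([Loh12]; see [HKLV16, Sections 2 and 3] for this normal form).

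We let every word encode a function, so that no encoding has to be checked. Values are located by leftmost subsequence matching, as with the rankers of [WI09].

**Theorem 5.1.** *Under homogeneity, MC for $AB\bar E$ and for $\bar AE\bar B$ is $\mathrm{AEXP_{pol}}$-hard.*

*Proof.* The structure has states $e_0,\dots,e_N$, together with the sets

$$Z_i=\{(i,\ell,b):1\le\ell\le a_i+1,\ b\in\{0,1\}\},\qquad 1\le i\le N.$$

It has all edges from $e_i$ to $Z_i$, within $Z_i$, and from $Z_i$ to $e_{i-1}$. It also has loops on $e_0$ and $e_N$. The initial state is $e_0$.

A word $u\in Z_i^+$ encodes a value for $g_i$ as follows. If $a_i=0$, the value is 1 iff $(i,1,1)$ occurs in $u$. If $a=a_i>0$, then $g_i(b_1,\dots,b_a)=1$ iff $(i,1,b_1)\cdots(i,a,b_a)$ is a subsequence of $u$ and its leftmost match is immediately followed by $(i,a+1,1)$.

Every function $g$ has an encoding. Define words $W_w$, for binary strings $w$ of length at most $a$, by

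$$W_w=(i,a+1,g(w))\ \text{ if }|w|=a,\qquad W_w=(i,\ell,0)\,W_{w0}\,(i,\ell,1)\,W_{w1}\ \text{ if }|w|=\ell-1<a.$$

All states in $W_w$ have second component greater than $|w|$. By induction, the leftmost match for $b_1\cdots b_\ell$ in $W_\varepsilon$ ends just before $W_{b_1\cdots b_\ell}$. Hence $W_\varepsilon$ encodes $g$.

Translate $\exists g_i\,\psi$ as

$$\langle\bar E\rangle\big(\mathit{has}(e_i)\wedge\neg\mathit{has}(Z_{i+1})\wedge\psi^*\big),$$

where $Z_{N+1}=\emptyset$ and $\psi^*$ translates $\psi$. Translate $\forall$ dually. Starting from the trace $e_0$, the $i$-th quantifier prepends $e_iu_i$ for an arbitrary $u_i\in Z_i^+$, up to irrelevant repetitions of $e_0$ and $e_N$. So $\theta$ is evaluated on $e_Nu_N\cdots e_1u_1e_0$.

Translate a variable $g_j$ as $x_j=\mathit{has}((j,1,1))$. The formula $\mathit{last}(s)=\langle A\rangle\mathit{only}(\{s\})$ says that the last state is $s$. For an atom $g_i(g_{j_1},\dots,g_{j_a})$, put $P_0=\top$ and

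$$P_\ell=\langle B\rangle\Big(P_{\ell-1}\wedge\big((x_{j_\ell}\wedge\mathit{last}(i,\ell,1))\vee(\neg x_{j_\ell}\wedge\mathit{last}(i,\ell,0))\big)\Big).$$

Since $j_\ell>i$, every prefix ending in $Z_i$ contains all of $u_{j_\ell}$. On such a prefix, $x_{j_\ell}$ gives the value $b_\ell$ of $g_{j_\ell}$. Thus $P_\ell$ holds on a prefix iff the leftmost match for $b_1\cdots b_\ell$ ends strictly before its last position. The atom is therefore expressed by

$$\langle B\rangle\big(P_a\wedge\neg\langle B\rangle P_a\wedge\mathit{last}(i,a+1,1)\big).$$

Let $\Psi$ be the translation of the whole sentence. The sentence is true iff the structure is a model of $[B]\bot\to\Psi$. The construction takes polynomial time.

Every state has a predecessor, and the final formula constrains only the one-state trace $e_0$. Reversing the edges and mirroring the modalities therefore gives the result for $\bar AE\bar B$. ∎

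*Proof of the Main Theorem.* All lower bounds above use homogeneity, and all upper bounds allow regular expressions. Item 1 is Theorem 3.5 with Corollary 3.6. Item 3 is part of Theorem 4.3.

For item 2, a non-mobile fragment misses one of the four moves. Expanding its derived modalities translates it, in linear time, into one of the four listed fragments. Their complexities follow from Theorem 4.3, Theorem 5.1 and Proposition 2.1(3). ∎

## 6. Conclusions

Under the state-based semantics, a fragment of HS has an elementary MC problem exactly when it lacks one of the four endpoint moves. The nonelementary lower bound also needs branching in the past: with a linear past, full HS is in EXPSPACE. Regular expressions affect neither this border nor the complexity of the maximal elementary fragments.

These results answer the first two open questions of [Mol19, Chapter 9]. We have not determined the exact complexity of every smaller elementary fragment. One remaining case is $B\bar E$ under homogeneity, since the reduction of Section 5 uses $\langle A\rangle$.
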